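# The Hölder threshold for canonical solutions to the non-translation invariant $\phi^4_3$ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation
$$(\partial_t-\nabla\cdot A\nabla-b\cdot\nabla-c)u=-u^3+\xi$$
on $\mathbb T^3$, where $A=A(t,x)$ is uniformly elliptic and $\xi$ is space-time white noise. For smooth coefficients it is known to be renormalised by multiples of $(\det A)^{-1/2}$ and $(\det A)^{-1}$. We determine the Hölder regularity that this requires. If $A$ has parabolic Hölder exponent $\alpha>1/2$, these two counterterms give convergence, globally in time, to a limit which is continuous in the coefficients. For $\alpha=1/2$ we give a field with $\det A=1$ for which the approximations converge on no time interval. For every $\alpha>0$, convergence holds once the first counterterm is replaced by the variance of the linear solution.

**Contents.** 1 Introduction · 2 Heat Kernels · 3 Canonical Counterterms · 4 Stochastic Estimates · 5 The Remainder Equation · 6 Main results

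## 1 Introduction

A singular SPDE with variable coefficients has to be renormalised by functions, so its solution family could a priori be infinite dimensional. Singh [Sin23] showed for several equations that freezing the coefficients singles out a finite dimensional family. For $\phi^4_3$ with a covariantly regularised noise $\xi_\varepsilon$, the approximations take the form
$$(\partial_t-\nabla\cdot A\nabla-b\cdot\nabla-c)u_\varepsilon=-u_\varepsilon^3+\Big(\frac{3\,\mathsf v_\varepsilon}{\sqrt{\det A}}-\frac{9\,\mathsf c_\varepsilon}{\det A}\Big)u_\varepsilon+\xi_\varepsilon ,\tag{1.1}$$
with constants $\mathsf v_\varepsilon,\mathsf c_\varepsilon$ that depend only on the mollifier. Their convergence is proved there for smooth coefficients and up to a random time. That article leaves open the optimal regularity of $A$.

We settle this question for $\phi^4_3$ on the parabolic Hölder scale:

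*The approximations (1.1) converge for all uniformly elliptic $A\in\mathcal C^\alpha$ if and only if $\alpha>1/2$. In that case they converge on every time interval.*

The precise statements are Theorems 6.1 and 6.2. Theorem 6.3 shows that below the threshold only the first counterterm has to be changed.

### 1.1 Scaling heuristics

Fluctuations of length scale $r$ contribute about $r^{-1}$ to the variance of the linear solution. On that scale $A$ oscillates by $r^\alpha$. Expanding around the frozen coefficient therefore gives a linear correction of size $r^{\alpha-1}$ and a quadratic correction of size $r^{2\alpha-1}$.

Summing the linear correction pointwise over dyadic $r$ would require $\alpha>1$. However, by reflection symmetry it is an average of symmetric second differences of $A$, and so it can be summed as a distribution of regularity almost $\alpha-1$. The quadratic correction has no such cancellation and is summable when $\alpha>1/2$. Under the same condition, a mass term of regularity $\alpha-1$ can be inserted into the equation without further renormalisation.

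### 1.2 Non-translation invariant SPDEs with rough coefficients

Broux, Singh and Steele [BSS25] extended [Sin23] to general subcritical equations. Their counterterms depend on a finite jet of the coefficients, which must be sufficiently differentiable. Hairer and Singh [HS25] use the counterterms of [Sin23] in the periodic homogenisation of g-PAM and $\phi^4_3$. Clozeau and Singh [CS25] treat regular coefficients correlated with the noise in two dimensions.

The closest work on Hölder coefficients is that of Chen and Xu [CX24]. They develop an analytic theory, covering $\phi^4_3$, for time independent $A\in\mathcal C^\alpha$. They take the convergence of the stochastic objects as a hypothesis and do not identify the renormalisation functions. We know of no earlier result giving local counterterms for $\phi^4_3$ with non-differentiable $A$, or showing that they fail.

Several of our tools are borrowed. Freezing coefficients and the use of reflection symmetry come from [Sin23], and the stochastic objects are those of [Hai14]. The exponential change of unknown is due to Jagannath and Perkowski [JP21]. Lemmas 2.4 and 2.5 are versions of Hairer's reconstruction theorem, proved by the method of Caravenna and Zambotti [CZ20]. For constant coefficients, global existence is due to Mourrat and Weber [MW17], and our choice of scale in the a priori bound follows Moinat and Weber [MW20]. The main new steps are Propositions 3.2 and 3.3 and the proof of Theorem 6.2.

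#### Structure of the article

Section 2 collects heat kernel estimates. Section 3 compares the exact renormalisation functions with the frozen ones. Sections 4 and 5 solve the equation with a distributional mass, for every $\alpha>0$. Section 6 combines these results.

#### Scope for generalisation

We do not treat g-PAM, KPZ, or regularisation by the heat kernel of the operator itself, all of which appear in [Sin23]. Our continuity statement comes without a rate. The counterexample depends on time and uses a Gaussian mollifier. We do not determine the threshold within the class of time independent fields.

## 2 Heat Kernels

For $z=(t,x)\in\mathbb R^{1+3}$ let $|z|=|t|^{1/2}+|x|$. We write $\mathcal C^r$ for the parabolic Hölder spaces and $\nabla$ for the spatial gradient. We often use
$$\int|z-w|^{-p}|w-z'|^{-q}\,dw\lesssim|z-z'|^{5-p-q},\qquad 0\le p,q<5<p+q .\tag{2.1}$$
Over a bounded region, this integral is bounded if $p+q<5$ and at most logarithmic if $p+q=5$.

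**Assumption 2.1.** Let $0<\alpha_0\le\alpha<1$ and $\Lambda\geq1$. The coefficients are periodic in space, $A$ is symmetric, $\Lambda^{-1}\le A\le\Lambda$, and $\|A\|_{\mathcal C^\alpha}+\|b\|_{\mathcal C^{\alpha_0}}+\|c\|_{L^\infty}\le\Lambda$.

**Conventions.** We fix a sequence of coefficients $(A_j,b_j,c_j)$ which satisfy Assumption 2.1 with the same constants and converge uniformly. We also fix scales $\varepsilon_j\in(0,1/4]$ tending to $0$ and mollifiers $\varrho_j$ from a finite set (see Section 3.1). The index $j$ is suppressed. Bounds are uniform in $j$ and local in time, and "convergent" refers to $j\to\infty$.

A sequence is *stable* in a space if it is bounded there and converges in the sense of distributions. Given $\beta\in(0,\frac12)$ and $\nu\in(\frac12,\frac23)$, we put
$$\delta=\tfrac12\min(\alpha_0,\tfrac12-\beta),\qquad \kappa=\tfrac1{10}\min(\delta,\nu-\tfrac12).$$

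Let $P=\partial_t-\nabla\cdot A\nabla-b\cdot\nabla$, and let $\Gamma(z,w)$ be its fundamental solution on $\mathbb R^{1+3}$. Here $w=(s,x')$, and $\Gamma=0$ for $t\le s$. We use two classical facts.

* For bounded $t-s$ one has $0\le\Gamma\lesssim(t-s)^{-3/2}e^{-|x-x'|^2/(\mathrm{const}\,(t-s))}$ [Aro68].
* Let $Pv=\nabla\cdot F+f$ weakly on a ball of radius $r\le1$. Then the scale invariant $\mathcal C^{1+\alpha_0}$ norm of $v$ on the half ball is $\lesssim\|v\|_\infty+r\|F\|_\infty+r^{1+\alpha_0}[F]_{\alpha_0}+r^2\|f\|_\infty$. The same holds for the adjoint of $P$ [Lie96, Ch. IV and VI].

**Lemma 2.2.** *Let $r=|z-w|\wedge1$. Restrict $\Gamma$ to the product of the balls of radius $r/8$ around $z$ and $w$, and rescale to unit size. Its norm in $\mathcal C^{1+\alpha_0}(\mathcal C^{1+\alpha_0})$ is then $\lesssim r^{-3}e^{-|x-x'|^2/\mathrm{const}}$. In particular, for $\theta\in[0,1]$,*
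$$|\Gamma(z,w)|\lesssim|z-w|^{-3},\qquad|\Gamma(z,w)-\Gamma(z',w)|\lesssim|z-z'|^\theta\big(|z-w|^{-3-\theta}+|z'-w|^{-3-\theta}\big).\tag{2.2}$$
*Moreover, $\Gamma$ and its gradients converge locally uniformly off the diagonal.*

*Proof.* Apply the interior estimate in $z$. Derivatives and difference quotients of $\Gamma$ in $z$ solve the adjoint equation in $w$, so we can apply it again in $w$.

By Duhamel's formula and (2.1), the difference of two such kernels is locally bounded by a multiple of $(\|A-\bar A\|_\infty+\|b-\bar b\|_\infty)|z-w|^{-3}$. Interpolation gives the last claim. ∎

### 2.1 Behaviour close to the diagonal

For a constant matrix $a$, let $K_a$ be the heat kernel of $\partial_t-\nabla\cdot a\nabla$. With $a=A(z)$, set
$$\Gamma'(z,w)=\int\Big[\nabla K_a(z-v)\cdot(A(v)-a)\nabla K_a(v-w)+K_a(z-v)\,b(v)\cdot\nabla K_a(v-w)\Big]dv .$$

**Lemma 2.3.** *One has $|\Gamma'(z,w)|\lesssim|z-w|^{\alpha-3}$ and*
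$$|\Gamma(z,w)-K_a(z-w)-\Gamma'(z,w)|\lesssim|z-w|^{2\alpha-3}.$$

*Proof.* All three kernels have Gaussian decay in space, so assume $|z-w|\le1$. Duhamel's formula expresses $\Gamma-K_a$ as the integral defining $\Gamma'$, with $\nabla\Gamma(v,w)$ in place of $\nabla K_a(v-w)$. By (2.1), both $\Gamma'$ and $\Gamma-K_a$ are $O(|z-w|^{\alpha-3})$.

The same bound then holds for $\Gamma(\cdot,w)-K$, where $K=K_{A(w)}(\cdot-w)$. Away from $w$,
$$P(\Gamma(\cdot,w)-K)=\nabla\cdot((A-A(w))\nabla K)+b\cdot\nabla K .$$
The interior estimate gives $|\nabla\Gamma(v,w)-\nabla K(v)|\lesssim|v-w|^{\alpha-4}$. Hence
$$|\nabla\Gamma(v,w)-\nabla K_a(v-w)|\lesssim|v-w|^{\alpha-4}+|z-w|^\alpha|v-w|^{-4}.$$
Insert this into Duhamel's formula and use (2.1) again. ∎

### 2.2 Kernels acting on distributions

Periodicity plays no role in this subsection. Fix a smooth even function $\eta$ of integral one, supported in the unit ball. Put
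$$\eta_n(t,x)=2^{5n}\eta(4^nt,2^nx),\qquad\chi_n=\eta_{n+1}-\eta_n,\qquad\bar\eta_n=\eta_{n+1}+\eta_n .$$
For $\sigma>0$ let $\|f\|_{\mathcal C^{-\sigma}}=\sup_{n\ge0}2^{-n\sigma}\|f*\eta_n\|_\infty$.

A *test function of class $r$ at $(z,\lambda)$* is a function $\psi$, supported within distance $O(\lambda)$ of $z$, such that $\lambda^5\psi$ has $\mathcal C^r$ norm $O(1)$ after rescaling to unit size. Smooth bumps are of class $2$.

**Lemma 2.4.** *Let $0\le\sigma<r\le2$ and $\lambda=2^{-N}$. Suppose $|f*\eta_m|\le(2^m\lambda)^\sigma$ within distance $O(\lambda)$ of $z$, for all $m\ge N$. Then $|f(\psi)|\lesssim1$ for test functions of class $r$ at $(z,\lambda)$.*

*Proof.* Since $\eta_{m+1}*\eta_{m+1}-\eta_m*\eta_m=\chi_m*\bar\eta_m$,
$$f(\psi)=\int(\psi*\eta_N)(f*\eta_N)+\sum_{m\ge N}\int(\psi*\chi_m)(f*\bar\eta_m).\tag{2.3}$$
The function $\chi_m$ annihilates affine functions, so $\|\psi*\chi_m\|_\infty\lesssim\lambda^{-5}(2^m\lambda)^{-r}$. The series therefore converges geometrically. ∎

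In particular, multiplication $\mathcal C^{-\sigma}\times\mathcal C^r\to\mathcal C^{-\sigma}$ is bounded for $\sigma<r$. It preserves stability, because (2.3) converges uniformly in $j$ and each term has a limit. We call this the Young product. The same statements hold on $\mathbb T^3$.

**Lemma 2.5.** *Let $\gamma>0$ and $0\le\sigma<2$. Let $F_z(w)$ be jointly continuous, and suppose that*
$$|(F_z-F_{z'})*\eta_m(z')|\lesssim2^{m\sigma}(2^{-m}+|z-z'|)^{\gamma+\sigma}.$$
*Then $F(z):=F_z(z)$ satisfies $|(F-F_z)*\eta_N(z)|\lesssim2^{-N\gamma}$.*

*Proof.* Fix $z_0$ and subtract $F_{z_0}$ from the family, so that $F_{z_0}=0$. The functions $F^n(z)=F_z*\eta_n*\eta_n(z)$ tend to $F$, and
$$F^{n+1}-F^n=\chi_n*H_n+O(2^{-n\gamma}),\qquad H_n(z)=F_z*\bar\eta_n(z).$$
Within distance $O(2^{-N})$ of $z_0$ we have $|F^N|\lesssim2^{-N\gamma}$, and $|H_n|\lesssim2^{(n-N)\sigma-N\gamma}$ for $n\geq N$. Convolve with $\eta_N$, use $\|\eta_N*\chi_n\|_{L^1}\lesssim4^{N-n}$, and sum over $n\ge N$. ∎

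For $f$ vanishing at times $t\le-3$, write $If(z)=f(\Gamma(z,\cdot))$.

**Lemma 2.6.** *The following operations are bounded and preserve stability.*

1. *If $f\in\mathcal C^{-1-\kappa}$, then $If\in\mathcal C^{1-\kappa}$.*
2. *If $f\in\mathcal C^{-\sigma}$ with $\sigma<1-\delta$, then $If\in\mathcal C^{1-\kappa}$ and $\nabla If\in\mathcal C^\delta$.*
3. *If $f,f'\in\mathcal C^{-1-\kappa}$, $g\in\mathcal C^{1/2-\kappa}$ and $|(f-g(z)f')*\eta_n(z)|\lesssim2^{n(1/2+2\kappa)}$, then $\nabla If-g\nabla If'\in\mathcal C^\delta$.*

*Proof.* Decompose $\Gamma=\sum_{n\ge0}\Gamma^n$ smoothly, with $\Gamma^n$ supported where $|z-w|\asymp2^{-n}$. The Gaussian tail is included in $\Gamma^0$ as a summable family of unit scale pieces.

By Lemma 2.2, $4^n\Gamma^n(z,\cdot)$ and $2^n\nabla\Gamma^n(z,\cdot)$ are test functions of class $1+\alpha_0$ at $(z,2^{-n})$. Their increments between $z$ and $z'$, with $|z-z'|\le2^{-n}$, gain the factors $2^n|z-z'|$ and $(2^n|z-z'|)^\delta$ respectively. Lemma 2.4 and summation over $n$ give the first two claims.

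For the third, let $R_n(z)=(f-g(z)f')(\nabla\Gamma^n(z,\cdot))$. For $m\geq n$ and $|z-z'|\lesssim2^{-n}$,
$$|(f-g(z)f')*\eta_m(z')|\lesssim2^{m(1/2+2\kappa)}+2^{-n(1/2-\kappa)}2^{m(1+\kappa)} .$$
Lemma 2.4 thus gives $|R_n|\lesssim2^{-n(1/2-2\kappa)}$ and, for $|z-z'|\le2^{-n}$,
$$|R_n(z)-R_n(z')|\lesssim2^{-n(1/2-2\kappa)}(2^n|z-z'|)^\delta+2^{n\kappa}|z-z'|^{1/2-\kappa}.$$
Since $\delta<\frac12-2\kappa$, the sum $\sum_nR_n$ converges in $\mathcal C^\delta$. In all three cases the series converge uniformly in $j$ and each term has a limit. ∎

## 3 Canonical Counterterms

### 3.1 Regularisation

A *mollifier* is a smooth function $\varrho(a;t,x)$ of a positive definite matrix $a$ and a point $(t,x)$. We require it to be supported in $|t|\le1$, even in $x$, of integral one in $(t,x)$, and Schwartz in $x$ locally uniformly in $a$, together with its derivatives. We set
$$\varrho_\varepsilon(a;t,x)=\varepsilon^{-5}\varrho(a;t/\varepsilon^2,x/\varepsilon),\qquad\xi_\varepsilon(z)=\int\varrho_\varepsilon(A(z);z-y)\,\xi(dy).$$

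Let $K_{a,\varepsilon}=K_a*\varrho_\varepsilon(a;\cdot)$ and $Q_a(h)=\int K_{a,\varepsilon}(y)K_{a,\varepsilon}(y-h)\,dy$. The *canonical counterterms* are
$$V^\circ_\varepsilon(a)=Q_a(0),\qquad C^\circ_\varepsilon(a)=2\int_{(0,1)\times\mathbb R^3}K_a(h)Q_a(h)^2\,dh .$$

We call $\varrho$ *covariant* if $\varrho(a;t,x)=(\det a)^{-1/2}\varrho(\mathrm{Id};t,a^{-1/2}x)$. This includes the mollifiers of [Sin23, Sec. 3.2]. In that case a linear change of variables gives
$$V_\varepsilon^\circ(a)=\frac{\mathsf v_\varepsilon}{\sqrt{\det a}},\qquad C_\varepsilon^\circ(a)=\frac{\mathsf c_\varepsilon}{\det a},\qquad \mathsf v_\varepsilon=V^\circ_\varepsilon(\mathrm{Id}),\quad\mathsf c_\varepsilon=C^\circ_\varepsilon(\mathrm{Id}).\tag{3.1}$$

Let $\Gamma_\varepsilon(z,y)=\int\Gamma(z,w)\varrho_\varepsilon(A(w);w-y)\,dw$, and let $X(z)$ be the integral of $\Gamma_\varepsilon(z,\cdot)$ against the noise restricted to times larger than $-2$. Then $X=0$ for $t\le-3$ and $PX=\xi_\varepsilon$ for $t>-1$. The exact renormalisation functions are
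$$V(z)=Q(z,z),\qquad C(z)=2\int\Gamma(z,w)Q(z,w)^2dw,\qquad\text{where } Q(z,w)=\mathbb E[X(z)X(w)] .$$

For $0\leq p<5$, convolving $|\cdot|^{-p}$ with the rapidly decaying envelope of $\varrho_\varepsilon$ gives $O((|\cdot|+\varepsilon)^{-p})$. Hence $\Gamma_\varepsilon$ satisfies (2.2). It also converges off the diagonal, because $\int\varrho_\varepsilon(A(w);w-y)\,dw=1+O(\varepsilon^\alpha)$.

The periodisations of $\Gamma$ and $\Gamma_\varepsilon$ obey the same bounds in the distance of the torus. So $|Q(z,w)|\lesssim|z-w|^{-1}$, and $Q$ converges off the diagonal. For $t\ge-\frac12$ and $|z-w|<\frac18$,
$$Q(z,w)=\int_{|z-y|<1/4}\Gamma_\varepsilon(z,y)\Gamma_\varepsilon(w,y)\,dy+(\text{bounded and pointwise convergent}),\tag{3.2}$$
and the same holds for $Q_a(z-w)$ with $K_{a,\varepsilon}$.

Now let $a=A(z)$ and expand $\varrho_\varepsilon(A(w);\cdot)$ to first order around $a$. Lemma 2.3 gives
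$$\Gamma_\varepsilon(z,y)=K_{a,\varepsilon}(z-y)+\Gamma'_\varepsilon(z,y)+O(|z-y|^{2\alpha-3}),\qquad|\Gamma'_\varepsilon(z,y)|\lesssim|z-y|^{\alpha-3},\tag{3.3}$$
where
$$\Gamma'_\varepsilon(z,y)=\int\Gamma'(z,w)\varrho_\varepsilon(a;w-y)\,dw+\int K_a(z-w)\,\partial_a\varrho_\varepsilon(a;w-y)[A(w)-a]\,dw .$$
For $y\neq z$ the first integral converges, and the second tends to zero because $\int\partial_a\varrho=0$.

### 3.2 The logarithmic counterterm

**Proposition 3.1.** *For every $\alpha>0$, the function $C-C^\circ_\varepsilon(A)$ is stable in $L^\infty$ on $\{t\ge-\frac12\}$.*

*Proof.* Let $a=A(z)$. The region $|z-w|\ge\frac18$ contributes a bounded convergent term to both integrals. For $|z-w|<\frac18$, (3.3) at the base point $w$ gives
$$|\Gamma_\varepsilon(w,y)-K_{a,\varepsilon}(w-y)|\lesssim|w-y|^{\alpha-3}+|z-w|^\alpha|w-y|^{-3}.$$
By (3.2) and (2.1), $|Q(z,w)-Q_a(z-w)|\lesssim|z-w|^{\alpha-1}$. Therefore $|\Gamma Q^2-K_aQ_a^2|\lesssim|z-w|^{\alpha-5}$, and dominated convergence applies. ∎

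### 3.3 The variance above the threshold

**Proposition 3.2.** *Let $\alpha>\frac12$ and $1-\alpha<\beta<\frac12$. On $\{t\ge-\frac12\}$, the function $V-V_\varepsilon^\circ(A)$ is the sum of a term stable in $L^\infty$ and a term stable in $\mathcal C^{-\beta}$.*

*Proof.* Let $a=A(z)$. By (3.3),
$$|\Gamma_\varepsilon^2-K_{a,\varepsilon}^2-2K_{a,\varepsilon}\Gamma'_\varepsilon|\lesssim|z-y|^{2\alpha-6}.$$
This is locally integrable because $\alpha>\frac12$. By (3.2) and dominated convergence, it remains to study
$$\mathcal L(z)=2\int_{|y|<1/4}K_{a,\varepsilon}(y)\,\Gamma'_\varepsilon(z,z-y)\,dy .$$

Put $q(a;h)=\int_{|y|<1/4}K_{a,\varepsilon}(y)\nabla K_{a,\varepsilon}(y-h)\,dy$. Fubini's theorem gives
$$\mathcal L(z)=\int\ell(A(z);h)\cdot\big(A(z-h)-A(z)\big)\,dh+\int\ell'(A(z);h)\cdot b(z-h)\,dh ,$$
where $\ell'=2K_aq$ and
$$\ell(a;h)=2\nabla K_a(h)\otimes q(a;h)+2K_a(h)\int_{|y|<1/4}K_{a,\varepsilon}(y)\,\partial_a\varrho_\varepsilon(a;y-h)\,dy .$$
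These kernels converge for almost every $h$. By (2.1) they satisfy
$$|\ell|+|\partial_a\ell|\lesssim|h|^{-6},\qquad|\ell'|\lesssim|h|^{-5}\wedge|h|^{-7}.$$

Let $\check h$ be the spatial reflection of $h$. Since $K_a$ and $\varrho$ are even in space, $\ell$ is even and $\ell'$ is odd under $h\mapsto\check h$.

In the second integral we may therefore replace $b(z-h)$ by $\frac12(b(z-h)-b(z-\check h))$. The integrand is then $O(|h|^{\alpha_0-5}\wedge|h|^{-7})$, so this term is stable in $L^\infty$.

In the first integral we may replace the increment of $A$ by
$$\Delta_hA(z)=\tfrac12\big(A(z-h)+A(z-\check h)\big)-A(z).$$
The region $|h|>1$ again gives a term stable in $L^\infty$. For $|h|\le1$ we claim that
$$\|\Delta_hA\|_{\mathcal C^{-\beta}}\lesssim|h|^{\alpha+\beta}.$$
If $2^n|h|\ge1$, use $|\Delta_hA|\lesssim|h|^\alpha$. If $2^n|h|<1$, move $\Delta_h$ onto $\eta_n$. The first order spatial term cancels, so
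$$|\Delta_hA*\eta_n(z)|=\Big|\int(A(w)-A(z))\,\Delta_h\eta_n(z-w)\,dw\Big|\lesssim2^{-n\alpha}(2^n|h|)^2\le2^{n\beta}|h|^{\alpha+\beta}.$$
This proves the claim.

Finally, $\|\ell(A(\cdot);h)\|_{\mathcal C^\alpha}\lesssim|h|^{-6}$ and $\beta<\alpha$. The Young product gives
$$\|\ell(A;h)\cdot\Delta_hA\|_{\mathcal C^{-\beta}}\lesssim|h|^{\alpha+\beta-6},$$
which is integrable near $0$ because $\alpha+\beta>1$. For almost every $h$ the integrand converges as a distribution in $z$, and dominated convergence concludes. ∎

### 3.4 The variance at the threshold

Let $L=10^4$, $\zeta(t)=\sum_{k\ge1}L^{-k/4}e^{iL^kt}$ and $p=\sqrt{1+|\zeta|^2}$. Define
$$A_*(t)=\begin{pmatrix}p+\operatorname{Re}\zeta&\operatorname{Im}\zeta&0\\ \operatorname{Im}\zeta&p-\operatorname{Re}\zeta&0\\0&0&1\end{pmatrix}.\tag{3.4}$$
Then $|\zeta|\le\frac19$ and $\det A_*=1$. The lacunary series $\zeta$ is $\frac14$-Hölder in time, so $A_*\in\mathcal C^{1/2}$.

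Let $\varrho_*(a;t,x)=\varphi(t)K_a(1,x)$, where $\varphi\ge0$ is smooth, supported in $[-1,1]$ and of integral one. This is a covariant mollifier.

**Proposition 3.3.** *Let $A=A_*$, $b=0$ and $\varrho=\varrho_*$. Then $V^\circ_\varepsilon(A_*(t))-V(t)\asymp|\log\varepsilon|$, uniformly in $t\in[0,1]$, for small $\varepsilon$.*

*Proof.* By (3.2), at the cost of $O(1)$ we may work on $\mathbb R^3$ and restrict $\Gamma$ and $K_a$ to time lags less than one.

At time lag $r$, the kernel $\Gamma$ convolved with the spatial mollifier is $K_{\Sigma(r)}(1,\cdot)$, where $\Sigma(r)=\int_{t-r}^tA_*+\varepsilon^2A_*(t-r)$. Also,
$$\int K_\Sigma(1,x)K_{\Sigma'}(1,x)\,dx=(4\pi)^{-3/2}\det(\Sigma+\Sigma')^{-1/2}.$$
Hence
$$V^\circ_\varepsilon-V=(4\pi)^{-3/2}\iint_{(0,1)^2}\Phi_\varepsilon(r_1-r_2)\,R^{-3/2}\big(1-(\det\bar A)^{-1/2}\big)\,dr_1dr_2+O(1).\tag{3.5}$$
Here $\Phi_\varepsilon$ is the autocorrelation of $\varepsilon^{-2}\varphi(\cdot/\varepsilon^2)$, a probability density on $[-2\varepsilon^2,2\varepsilon^2]$. Further, $R=r_1+r_2+2\varepsilon^2$, and $\bar A$ is the mean of $A_*$ under the probability measure
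$$\mathfrak m=R^{-1}\big(\mathbf 1_{[t-r_1,t]}\,ds+\mathbf 1_{[t-r_2,t]}\,ds+\varepsilon^2\delta_{t-r_1}+\varepsilon^2\delta_{t-r_2}\big).$$

Using $p^2-|\zeta|^2=1$, we get
$$\det\bar A=\mathfrak m(p)^2-|\mathfrak m(\zeta)|^2=1+\operatorname{Var}_{\mathfrak m}\zeta-\operatorname{Var}_{\mathfrak m}p .$$
Since $p$ is a $\frac19$-Lipschitz function of $\zeta$, it follows that $1-(\det\bar A)^{-1/2}\asymp\operatorname{Var}_{\mathfrak m}\zeta$. In particular, the integrand in (3.5) is non-negative. Hölder continuity gives $\operatorname{Var}_{\mathfrak m}\zeta\lesssim R^{1/2}$, which proves the upper bound.

For the lower bound, consider an interval of length $2\pi L^{-k}$ with the uniform measure. On it the $k$-th mode of $\zeta$ has standard deviation $L^{-k/4}$. The standard deviations of the other modes sum to at most
$$L^{-k/4}\Big(\sum_{i\ge1}L^{-i/4}+2\pi\sum_{i\ge1}L^{-3i/4}\Big)\le\tfrac12L^{-k/4}.$$
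Every interval of length $r\le1$ contains such an interval of length at least $r/L$. So the variance of $\zeta$ on it is $\gtrsim r^{1/2}$.

If $2\varepsilon^2\le r_1\le\frac12$ and $|r_1-r_2|\le2\varepsilon^2$, then $R\le4r_1$. Thus $\mathfrak m$ dominates a quarter of the uniform measure on $[t-r_1,t]$, and $\operatorname{Var}_{\mathfrak m}\zeta\gtrsim r_1^{1/2}$. The integral in (3.5) is therefore $\gtrsim\int_{2\varepsilon^2}^{1/2}dr_1/r_1$. ∎

## 4 Stochastic Estimates

In this section and the next, $\alpha>0$ is arbitrary. Let $\mu$ be deterministic, locally bounded for each $j$, zero for $t\le-3$, and stable in $\mathcal C^{-\beta}$. Define
$$X_1=X,\quad X_2=X^2-V,\quad X_3=X^3-3VX,\quad Y=IX_2,\quad W=IX_3,\quad S=X_2W-3CX,$$
$$\Pi^{13}_z=X(W-W(z)),\qquad\Pi^{22}_z=X_2(Y-Y(z))-C,\qquad\Pi^{23}_z=S-W(z)X_2 .$$
For a fixed time horizon, let $\mathbf N$ be the sum of the quantities
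$$\|X\|_{C_t^{\kappa/8}\mathcal C_x^{-1/2-\kappa}},\quad\|X_2\|_{\mathcal C^{-1-\kappa}},\quad\|W\|_{\mathcal C^{1/2-\kappa}},\quad\|\mu X\|_{\mathcal C^{-1/2-\beta-\kappa}},\quad\sup_{n,z}2^{n(2-\frac{p+q}2-2\kappa)}|\Pi_z^{pq}*\eta_n(z)| .$$

**Proposition 4.1.** *All moments of $\mathbf N$ are bounded uniformly in $j$. Tested against any smooth compactly supported function, $X$, $X_2$, $W$, $\mu X$, $XW$, $X_2Y-C$ and $S$ converge in $L^2(\Omega)$.*

*Proof.* We use periodised kernels, so all integrals are over a bounded subset of $\mathbb R\times\mathbb T^3$. Let $\psi$ be a smooth test function at $(z,\lambda)$, and let $0<\kappa'<\kappa$.

*Step 1: the terms $X_p$ and $\mu X$.* The bound on $Q$ gives $\mathbb EX_p(\psi)^2\lesssim\lambda^{-p}$ for $p=1,2$. For a spatial test function $\psi_0$ at scale $\lambda$, (2.2) for $\Gamma_\varepsilon$ gives
$$\mathbb E\langle X(t),\psi_0\rangle^2\lesssim\lambda^{-1},\qquad\mathbb E\langle X(t)-X(t'),\psi_0\rangle^2\lesssim|t-t'|^{\kappa/2}\lambda^{-1-\kappa}.$$

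The Wiener kernel of $(\mu X)(\psi)$ is $y\mapsto\mu(\psi\Gamma_\varepsilon(\cdot,y))$. Decompose $\Gamma_\varepsilon(\cdot,y)$ dyadically around $y$. The piece at scale $r$ is $r^2$ times a Lipschitz test function. By Lemma 2.4 the kernel is $O(\lambda^{-\beta}(\lambda+|z-y|)^{-3})$, and it converges pointwise. Its $L^2$ norm is $O(\lambda^{-1/2-\beta})$.

*Step 2: the products.* We show that
$$\mathbb E\,\Pi^{pq}_z(\psi)^2\lesssim\lambda^{4-p-q-2\kappa'}.\tag{4.1}$$
By Wick's formula, $\Pi_z^{pq}(\psi)$ consists of the counterterm and a linear combination, over $0\le l\le p$, of the terms
$$\iint\psi(v)H(v,w):\!X(v)^{p-l}X(w)^{q-l}\!:\,dw\,dv,\qquad H(v,w)=(\Gamma(v,w)-\Gamma(z,w))Q(v,w)^l .$$
The second moment of such a term is at most a constant times
$$\iint\frac{|\psi(v)\psi(v')|}{|v-v'|^{p-l}}\iint\frac{|H(v,w)H(v',w')|}{|w-w'|^{q-l}}\,dw\,dw'\,dv\,dv' .\tag{4.2}$$

Put $\theta=2-\frac{q+l}2-\kappa'$ and $\rho=3+l+\theta$. If $q+l\le3$, then $\theta\in(0,1)$, and (2.2) gives
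$$|H(v,w)|\lesssim|z-v|^\theta\big(|z-w|^{-\rho}+|v-w|^{-\rho}\big).\tag{4.3}$$
If $q+l\ge4$, then $\theta\in(-1,0)$ and $l\geq 1$. In that case the part $\Gamma(z,w)Q(v,w)^l$ of $H$ satisfies (4.3), because one of $|z-w|$ and $|v-w|$ is at least $|z-v|/2$.

We have $\rho<5$ and $2\rho+q-l<10$. So under (4.3), the inner integral in (4.2) is $\lesssim|z-v|^\theta|z-v'|^\theta$ by (2.1). Then (4.2) is $\lesssim\lambda^{2\theta-p+l}$, as required. The same computation with $p=l=0$ and $q=3$ gives $\mathbb E|W(v)-W(z)|^2\lesssim|v-z|^{1-2\kappa'}$.

It remains to treat the part $\Gamma(v,w)Q(v,w)^l$ when $q+l\ge4$. There are three cases.

* If $(q,l)=(3,1)$, this kernel is $O(|v-w|^{-4})$. The inner integral in (4.2) is $\lesssim|v-v'|^{-2\kappa'}$, which gives (4.1).
* If $(q,l)=(2,2)$, the term equals $C(\psi)$ and cancels the counterterm.
* If $(q,l)=(3,2)$, the term and the counterterm combine to $6\iint\psi(v)\,\Gamma Q^2(v,w)\,(X(w)-X(v))\,dw\,dv$. By (2.2) and (2.1),
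$$\int|v-w|^{-5}|\Gamma_\varepsilon(w,y)-\Gamma_\varepsilon(v,y)|\,dw\lesssim|v-y|^{-3-\kappa'}.$$
The second moment is thus $\lesssim\lambda^{-1-2\kappa'}$, which is (4.1).

*Step 3: convergence.* The Wiener kernels in Step 2, and those of $X_p(\psi)$, are integrals of products of $\Gamma$, $\Gamma_\varepsilon$ and $Q$, which converge off the diagonal. The estimates above only used majorants independent of $j$, and they show that the majorised kernels are square integrable. Dominated convergence gives convergence in $L^2(\Omega)$. Taking $z$ at time $-4$, where $Y=W=0$, yields the objects in the statement.

*Step 4: suprema.* By hypercontractivity, the second moment bounds extend to all moments. Kolmogorov's criterion gives the bounds on $X$, $X_2$, $W$ and $\mu X$. Lemma 2.6 then bounds $Y$ in $\mathcal C^{1-\kappa}$.

Let $O_m(z)=\Pi_z^{pq}*\eta_m(z)$. By (4.1), the sum $\sum_m2^{m(2-(p+q)/2-\kappa)}\|O_m\|_{L^k(dz)}$ has bounded moments for every $k$. Moreover,
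$$\Pi^{pq}_z*\eta_m(z')=O_m(z')+\big(IX_q(z')-IX_q(z)\big)\,X_p*\eta_m(z').$$
Insert this into (2.3) with $\psi=\eta_n(z-\cdot)$, and apply Hölder's inequality to the terms with $O_m$. This costs a factor $2^{5n/k}$, so $k>5/\kappa$ gives the remaining bounds. ∎

## 5 The Remainder Equation

For $u_0\in\mathcal C^{-\nu}(\mathbb T^3)$, we consider
$$Pu=-u^3+(3V-9C+\mu)u+\xi_\varepsilon\quad(t>0),\qquad u(0)=u_0 .\tag{5.1}$$
Until Proposition 5.5 the argument is deterministic. We assume that $\mathbf N$ is bounded, for a sufficiently large time horizon, and that the objects in Proposition 4.1 converge as distributions. The bounds depend on the noise only through $\mathbf N$ and do not use this convergence.

### 5.1 A change of unknown

Let $E=e^{3Y}$, which is stable in $\mathcal C^{1-\kappa}$.

**Proposition 5.1.** *There are $G$, $B$ and $Z_0,Z_1,Z_2$, stable in $\mathcal C^{1-\kappa}$, $\mathcal C^{-\kappa}$ and $\mathcal C^{-1/2-\kappa}$ respectively, with the following property. The function*
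$$u=X-W+E^{-1}(G+h)\tag{5.2}$$
*solves (5.1) for $t>0$ if and only if*
$$Ph=B\cdot\nabla h+Z_0+Z_1h+Z_2h^2-E^{-2}h^3 .\tag{5.3}$$

*Proof.* For fixed $j$, the fields $X,Y,W$ are weak solutions of class $\mathcal C^{1+\alpha_0}$, so the product and chain rules apply to them. Write $|\nabla Y|_A^2=\nabla Y\cdot A\nabla Y$. We say that a family $f_z$ has *order $\gamma$* if $|f_z*\eta_n(z)|\lesssim2^{-n\gamma}$.

*Step 1: functions of $Y$.* The gradient $\nabla Y$ is stable in $\mathcal C^{-\kappa}$, and so is $B:=-6A\nabla Y$. For smooth $f$, let
$$N_z=f(Y)-f(Y(z))-f'(Y(z))(Y-Y(z)).$$
With $\psi=\eta_n(z-\cdot)$,
$$PN_z(\psi)=-\int N_z\,\partial_t\psi+\int\nabla Y\cdot\big(f'(Y)-f'(Y(z))\big)(A\nabla\psi-b\psi).$$
On the support of $\psi$ we have $|N_z|\lesssim2^{-n(2-2\kappa)}$. The factor paired with $\nabla Y$ is $2^{n\kappa}$ times a test function of class $\delta$. Hence $PN_z$ has order $-2\kappa$.

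Taking $f(Y)=Y^2$ shows that
$$D:=|\nabla Y|_A^2-C=\Pi_z^{22}-\tfrac12PN_z$$
is stable in $\mathcal C^{-2\kappa}$. Next, $PE=3EX_2-9E|\nabla Y|_A^2$, so
$$U:=E(X_2-3C)=\tfrac13PE+3ED .\tag{5.4}$$
Taking $f(Y)=e^{3Y}$ shows that $U-E(z)X_2=\frac13PN_z+3ED$ has order $-2\kappa$. In particular, $U$ is stable in $\mathcal C^{-1-\kappa}$.

*Step 2: two products.* Let $F_z=3E(z)\Pi_z^{23}+3W(z)U$. Its diagonal value is $F=3ES-9ECW$. Writing $\Delta$ for the increment from $z'$ to $z$,
$$\tfrac13(F_z-F_{z'})=\Delta E\;\Pi^{23}_{z'}+\Delta W\,(U-E(z')X_2)-\Delta E\,\Delta W\,X_2 .$$
Lemma 2.5 applies with $\sigma=1+\kappa$ and $\gamma=\frac12-3\kappa$. Hence $F$ is bounded in $\mathcal C^{-1-\kappa}$, and $F-3W(z)U$ has order $-\frac12-2\kappa$. It is stable, since $F*\eta_n(z)$ differs by $O(2^{-n\gamma})$ from the convergent quantity $F_z*\eta_n(z)$.

Similarly, the family $2W(z)XW-W(z)^2X$ has diagonal value $XW^2$ and increments $2\Delta W\,\Pi^{13}_{z'}-(\Delta W)^2X$. Lemma 2.5, with $\sigma=\frac12+\kappa$ and the same $\gamma$, shows that $XW^2$ is stable in $\mathcal C^{-1/2-\kappa}$. So are $X$ and $XW$.

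*Step 3: the function $G$.* Let $G=I(F+E\mu X)$. By Lemma 2.6 it is stable in $\mathcal C^{1-\kappa}$. By (5.4), $\nabla IU=E\nabla Y+3\nabla I(ED)$. Therefore
$$\mathcal R:=\nabla G-3WE\nabla Y=(\nabla IF-3W\nabla IU)+9W\nabla I(ED)+\nabla I(E\mu X).$$
This is stable in $\mathcal C^\delta$ by Lemma 2.6, because $\frac12+\beta+\kappa<1-\delta$.

*Step 4: the equation.* Put $v=u-X$ and $g=E(v+W)$. Equation (5.1) reads
$$Pv=-X_3-3X_2v-3Xv^2-v^3+(\mu-9C)(X+v).$$
By the product rule, this is equivalent to
$$Pg=B\cdot\nabla g+(9D+\mu)g+F+18ECW+E\mu(X-W)-E(3Xv^2+v^3).$$
Substitute $g=G+h$, and note that $B\cdot\nabla G+18ECW=B\cdot\mathcal R-18WED$. With $v_0=E^{-1}G-W$, we obtain (5.3) with
$$Z_2=-3E^{-1}(X+v_0),\qquad Z_1=9D+\mu-6Xv_0-3v_0^2,$$
$$Z_0=B\cdot\mathcal R-18WED+(9D+\mu)G-E\mu W-E(3Xv_0^2+v_0^3).$$
Expand $Xv_0$ and $Xv_0^2$ in terms of $X$, $XW$ and $XW^2$. Every remaining product is then a Young product. For $\mu W$ this uses $\beta<\frac12-\kappa$. ∎

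### 5.2 Global solutions

Let $\mathcal D_r=[r^2/4,r^2]\times\mathbb T^3$ and
$$|g|_{\theta,\omega}=\sup_{0<r\le\sqrt\tau}r^\omega\big(\|g\|_{L^\infty(\mathcal D_r)}+r^\theta[g]_{\theta;\mathcal D_r}\big),\qquad\|h\|_{\omega,\tau}=|h|_{3/4,\omega}+|\nabla h|_{\delta,\omega+1}.$$
We write $\Gamma h_0$ for the solution of $Ph=0$ with initial value $h_0$, and $J(Z,g)(z)=\int_{s>0}\Gamma(z,w)(Zg)(w)\,dw$. In the next lemma, $\mathcal C^0$ means $L^\infty$.

**Lemma 5.2.** *For $\omega\in\{0,\nu\}$ one has $\|\Gamma h_0\|_{\omega,\tau}\lesssim\|h_0\|_{\mathcal C^{-\omega}}$. If $\theta\in\{\delta,\frac34\}$, $0\le\sigma<\theta\wedge\frac23$, $\omega\geq0$ and $\omega+\sigma<2$, then*
$$\|J(Z,g)\|_{\omega+\sigma-2,\tau}\lesssim\|Z\|_{\mathcal C^{-\sigma}}|g|_{\theta,\omega}.$$
*If $Z$ is stable, and $g$ is bounded in this norm and converges locally uniformly, then $J(Z,g)$ converges locally uniformly.*

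*Proof.* Zooming in does not worsen the bounds on the coefficients. By parabolic scaling, it therefore suffices to prove the estimates on $\mathcal D_1$, with space variable in $\mathbb R^3$. The first estimate follows from Lemmas 2.2 and 2.4.

For the second, use a partition of unity in time to write $g=\sum_kg_k$, with $g_k$ supported where $s\asymp4^{-k}$. For the boundedly many $k$ whose support meets $\{s\ge\frac1{16}\}$, extend $g$ constantly beyond time $1$. This does not change $J$ on $\mathcal D_1$. The Young product and Lemma 2.6(2) then apply.

For the other $k$, the kernel is regular at unit scale and has Gaussian decay. Split each unit cube into $O(2^{3k})$ cells of size $2^{-k}$. By Lemma 2.4, each cell contributes $O(2^{k(\omega+\sigma-5)})$ times the Gaussian factor. The total is $O(2^{k(\omega+\sigma-2)})$, which is summable. Convergence follows term by term. ∎

The initial value of $h$ is $h_0=E(0)(u_0-X(0)+W(0))-G(0)$, which is stable in $\mathcal C^{-\nu}$. We solve (5.3) in the mild form
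$$h=\Gamma h_0+J(B,\nabla h)+\sum_{i=0}^2J(Z_i,h^i)-J(E^{-2},h^3).\tag{5.5}$$

**Lemma 5.3.** *Equation (5.5) has a unique solution with $\|h\|_{\nu,T}<\infty$ for every $T$. These norms are bounded, and $h$ converges locally uniformly on $\{t>0\}$.*

*Proof.* Let $\sigma=\frac12+\kappa$, $\lambda=\sqrt\tau$ and $\omega\in\{0,\nu\}$. If $\|h\|_{\omega,\tau}\le N$, then by Lemma 5.2 the $J$-terms in (5.5) have $\|\cdot\|_{\omega,\tau}$ norm at most a constant times
$$\lambda^{1-\kappa}N+\sum_{i=0}^2\lambda^{2-\sigma-(i-1)\omega}N^i+\lambda^{2-2\omega}N^3 .\tag{5.6}$$
The corresponding Lipschitz bounds hold as well. The lemma applies because $\nu+1+\kappa$, $2\nu+\sigma$ and $3\nu$ are all less than $2$. For the same reason, the $J$-terms are $O(t^\gamma)$ in supremum norm for some $\gamma>0$. The contraction principle gives a unique solution on a time interval independent of $j$.

Now suppose that $\|h(t_0)\|_\infty\le N$ with $N$ large. Restart at $t_0$ with $\omega=0$ and $\lambda=c_1/N$. For small $c_1>0$, (5.6) gives a solution on $[t_0,t_0+\lambda^2]$ with norm $O(N)$.

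Let $k$ be the sum of the terms involving $B$ and the $Z_i$. By (5.6), $|k|\lesssim N^\sigma$, so $|k|\le N/4$ for large $N$. The function $f=h-k$ solves
$$Pf=-E^{-2}(f+k)^3,\qquad f(t_0)=h(t_0).$$
Let $e_*=\inf E^{-2}>0$ and $\bar f(t)=N-e_*(N/4)^3(t-t_0)$. For small $c_1$ we have $\bar f\ge N/2$ on our interval. Then $\bar f$ is a supersolution and $-\bar f$ is a subsolution. The comparison principle gives
$$\|h(t_0+\lambda^2)\|_\infty\le N-e_*c_1^2N/64+O(N^\sigma)\le N$$
for $N$ large enough, independently of $j$. Iterating gives global existence and a uniform supremum bound. The local estimate, started from arbitrary times, then bounds $\|h\|_{\nu,T}$.

By compactness, every subsequence has a locally uniformly convergent subsequence, with convergent gradients. By Lemma 5.2, each limit solves (5.5) with the limiting data, and also its versions restarted at positive times. The contraction estimate shows that the limit is unique. ∎

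The next lemma controls the behaviour at $t=0$. For $f$ on $\mathbb T^3$, let $f^t$ be its mollification at scale $\sqrt t$. From here on, $\gamma$ denotes a small positive exponent.

**Lemma 5.4.** *Let $Ph'=q\in L^1_tL^\infty_x$ with $h'(0)=h_0$, and suppose $\|h'\|_{\nu,\tau}+\|h_0\|_{\mathcal C^{-\nu}}\lesssim1$. If $\|f\|_{\mathcal C^{1-\kappa}}\lesssim1$, then for $t\le\tau$,*
$$\langle h'(t)-h_0,f\rangle=\int_0^t\langle q(s),f^t\rangle\,ds+O(t^\gamma).$$

*Proof.* We have
$$\|f-f^t\|_\infty\lesssim t^{(1-\kappa)/2},\qquad\|f-f^t\|_{\mathcal C^{\nu+\kappa}}\lesssim t^{(1-\nu-2\kappa)/2}.$$
So $f$ may be replaced by $f^t$ on the left. Now test the equation against $f^t$, and use $\|\nabla f^t\|_\infty\lesssim t^{-\kappa/2}$ and $\int_0^t\|\nabla h'\|_\infty\lesssim t^{(1-\nu)/2}$. ∎

For fixed $j$, Lemma 5.3 also applies to (5.1), and this defines $u$. The function $h$ given by (5.2) has finite norm, solves (5.3), and attains $h_0$ weakly by Lemma 5.4. It is therefore the solution of (5.5).

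Let $h'$ be $h$ minus the $J$-terms in (5.5). These terms are $O(t^\gamma)$, and $X,W,G,E$ are Hölder in time. Hence, for $\|\phi\|_{C^1(\mathbb T^3)}\le1$,
$$\langle u(t)-u_0,\phi\rangle=\langle h'(t)-h_0,E(0)^{-1}\phi\rangle+O(t^\gamma).\tag{5.7}$$

**Proposition 5.5.** *For every $T$, the solutions of (5.1) converge in probability in $C([0,T];H^{-3}(\mathbb T^3))$.*

*Proof.* First work under the deterministic hypotheses of this section. By Lemma 5.3, $u-X$ converges uniformly on $[t_0,T]\times\mathbb T^3$ for each $t_0>0$. By Arzelà–Ascoli, $X$ converges in $C([0,T];H^{-3})$. By (5.7) and Lemma 5.4 with $q=0$, we have $\|u(t)-u_0\|_{H^{-3}}\lesssim t^\gamma$. Thus $u$ converges.

Now suppose that the random sequence is not Cauchy in probability. Then there are $\epsilon_0>0$ and indices $j_k,j_k'\to\infty$ such that the two solutions are more than $\epsilon_0$ apart with probability at least $\epsilon_0$. By Proposition 4.1, we may assume that along these indices all objects converge almost surely against a countable dense set of test functions.

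By the moment bounds there is $K$ such that, for each $k$, the event
$$\{\text{the solutions are more than }\epsilon_0\text{ apart},\ \mathbf N_{j_k}\le K,\ \mathbf N_{j_k'}\le K\}$$
has probability at least $\epsilon_0/2$. With positive probability it occurs for infinitely many $k$. Interleaving the corresponding indices contradicts the deterministic statement. ∎

## 6 Main results

For a mollifier $\varrho$ as in Section 3.1, let $u_\varepsilon$ solve
$$(\partial_t-\nabla\cdot A\nabla-b\cdot\nabla-c)u_\varepsilon=-u_\varepsilon^3+\big(3V_\varepsilon^\circ(A)-9C_\varepsilon^\circ(A)\big)u_\varepsilon+\xi_\varepsilon,\qquad u_\varepsilon(0)=u_0 .\tag{6.1}$$
For covariant $\varrho$ this is (1.1), by (3.1). On $\{t>0\}$, equation (6.1) is (5.1) with
$$\mu=c+3\big(V_\varepsilon^\circ(A)-V\big)-9\big(C_\varepsilon^\circ(A)-C\big).\tag{6.2}$$

**Theorem 6.1.** *Let Assumption 2.1 hold with $\alpha>\frac12$, and let $u_0\in\mathcal C^{-\nu}(\mathbb T^3)$ with $\nu<\frac23$. There is a random $u\in C([0,\infty);H^{-3}(\mathbb T^3))$ such that, for every $T<\infty$, $u_\varepsilon\to u$ in probability in $C([0,T];H^{-3})$.*

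*The limit does not depend on $\varrho$. It is continuous, in the same topology, under uniform convergence of coefficients that satisfy Assumption 2.1 with fixed constants.*

*Remark.* Since $\sum a_{ik}\partial_i\partial_k=\nabla\cdot A\nabla-(\nabla\cdot A)\cdot\nabla$, the theorem covers the non-divergence form operators of [Sin23] as soon as $\nabla A$ is also Hölder continuous. Adding $\lambda_1(\det A)^{-1/2}+\lambda_2(\det A)^{-1}$ to $c$ gives the two-parameter solution family. Global existence for smooth coefficients is stated in [Sin23] in a remark, without proof.

*Proof of Theorem 6.1.* We may assume $\nu>\frac12$. Choose $\beta\in(1-\alpha,\frac12)$. Multiply (6.2) by a smooth function of time which vanishes for $t\le-\frac12$ and equals one for $t\ge0$. By Propositions 3.1 and 3.2, the result is stable in $\mathcal C^{-\beta}$.

Proposition 5.5 now gives convergence along every sequence $(A_j,b_j,c_j,\varrho_j,\varepsilon_j)$ as in Section 2. Interleaving two such sequences shows that the limit depends only on the limiting coefficients.

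For continuity, given convergent coefficients, choose $\varepsilon_j\to0$ such that the $j$-th approximation is within $1/j$ of the $j$-th solution in probability. ∎

**Theorem 6.2.** *Let $A=A_*\in\mathcal C^{1/2}$ be given by (3.4), and let $b=c=0$, $\varrho=\varrho_*$ and $u_0=1$. There are $c_*>0$ and deterministic times $\tau_\varepsilon\to0$ such that*
$$\mathbb P\Big(\int_{\mathbb T^3}u_\varepsilon(\tau_\varepsilon,x)\,dx\ge1+c_*\Big)\to1 .$$
*In particular, no sequence $u_{\varepsilon_j}$ with $\varepsilon_j\to0$ converges in probability in $C([0,T];\mathcal D'(\mathbb T^3))$, for any deterministic or random $T>0$.*

*Proof.* Let $M=|\log\varepsilon|$. The function $\mu$ in (6.2) depends only on time. By Propositions 3.1 and 3.3, $\mu\asymp M$ on $[0,1]$.

We apply Sections 4 and 5.1 with zero mass, with any admissible $\beta$ and $\nu$, and keep $\mu u$ as a separate term. The function $h$ in (5.2) then solves (5.3) with the additional term
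$$\mu Eu=\mu h+\mu\big(G+E(X-W)\big).$$
Since $\mathbf N$ has bounded moments, it suffices to argue on the event $\{\mathbf N\le K\}$ for fixed $K$.

Let $\tau=c_2/M$. By Lemma 5.2,
$$\|J(\mu,h)\|_{\nu,\tau}\lesssim M\tau\|h\|_{\nu,\tau},$$
with a constant independent of $K$. Fix $c_2>0$ so that this is at most $\frac14\|h\|_{\nu,\tau}$.

The function $G+E(X-W)$ is bounded in $L^\infty_t\mathcal C_x^{-1/2-\kappa}$. So the second additional term contributes $O(M\tau^{(3/2-\kappa+\nu)/2})$, which is $O(1)$ because $\nu>\frac12+\kappa$. Together with (5.6), the contraction argument gives $\|h\|_{\nu,\tau}\lesssim_K1$ for small $\varepsilon$.

Let $h'$ be $h$ minus the $J$-terms in (5.5). Then $Ph'=\mu Eu$, $h'(0)=h_0$ and $\|h'\|_{\nu,\tau}\lesssim_K1$, and (5.7) still holds. Put $\bar u(t)=\int u_\varepsilon(t,x)\,dx$ and $f=E(0)^{-1}$. Lemma 5.4 gives, for $t\le\tau$,
$$\bar u(t)=1+\int_0^t\mu(s)\,\langle u(s),E(s)f^t\rangle\,ds+O(t^\gamma).$$

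For $s\le t$, the function $E(s)f^t-1$ is $O(t^{(1-\kappa)/2})$ in supremum norm and $O(1)$ in $\mathcal C^{1-\kappa}$. By interpolation it is $O(t^\gamma)$ in $\mathcal C^{\nu+\kappa}$. Since $u(s)=X(s)+O(s^{-\nu/2})$,
$$|\langle u(s),E(s)f^t-1\rangle|\lesssim t^\gamma+s^{-\nu/2}t^{(1-\kappa)/2}.$$
As $Mt\le c_2$, we conclude that, uniformly in $t\le\tau$,
$$\bar u(t)=1+\int_0^t\mu(s)\bar u(s)\,ds+O_K(\tau^\gamma).$$

The integral $\int_0^\tau\mu$ lies between two positive constants independent of $K$ and $\varepsilon$. Gronwall's lemma gives
$$\bar u(\tau)=\exp\Big(\int_0^\tau\mu\Big)+O_K(\tau^\gamma),$$
which proves the first claim. A limit in $C([0,T];\mathcal D')$ would have a continuous spatial mean equal to $1$ at time $0$. This is incompatible with the first claim. ∎

Since $A_*\in\mathcal C^\alpha$ for every $\alpha\le\frac12$, the condition on $\alpha$ in Theorem 6.1 cannot be relaxed. The obstruction lies entirely in the first counterterm.

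**Theorem 6.3.** *Let Assumption 2.1 hold with any $\alpha>0$. In (6.1), replace $V^\circ_\varepsilon(A(z))$ by the variance $V(z)=\mathbb E[X(z)^2]$ of the linear solution from Section 3.1. Then all conclusions of Theorem 6.1 hold.*

*Proof.* The equation is now (5.1) with $\mu=c-9(C_\varepsilon^\circ(A)-C)$. After the same time cutoff, this is stable in $L^\infty$ by Proposition 3.1. The proof of Theorem 6.1 applies with $\beta=\frac14$. ∎

## References

[Aro68] D. G. Aronson. Non-negative solutions of linear parabolic equations. *Ann. Scuola Norm. Sup. Pisa* 22 (1968).

[BSS25] L. Broux, H. Singh, R. Steele. Renormalised models for variable coefficient singular SPDEs. arXiv:2507.06851.

[CS25] N. Clozeau, H. Singh. Renormalisation of singular SPDEs with correlated coefficients. arXiv:2507.23737.

[CX24] Y. Chen, W. Xu. Operator dependent para-controlled calculus, periodic homogenisation and singular PDEs. arXiv:2404.16320.

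[CZ20] F. Caravenna, L. Zambotti. Hairer's reconstruction theorem without regularity structures. *EMS Surv. Math. Sci.* 7 (2020).

[Hai14] M. Hairer. A theory of regularity structures. *Invent. Math.* 198 (2014).

[HS25] M. Hairer, H. Singh. Homogenisation of singular SPDEs. arXiv:2510.19339.

[JP21] A. Jagannath, N. Perkowski. A simple construction of the dynamical $\Phi^4_3$ model. arXiv:2108.13335.

[Lie96] G. M. Lieberman. *Second Order Parabolic Differential Equations.* World Scientific, 1996.

[MW17] J.-C. Mourrat, H. Weber. The dynamic $\Phi^4_3$ model comes down from infinity. *Comm. Math. Phys.* 356 (2017).

[MW20] A. Moinat, H. Weber. Space-time localisation for the dynamic $\Phi^4_3$ model. *Comm. Pure Appl. Math.* 73 (2020).

[Sin23] H. Singh. Canonical solutions to non-translation invariant singular SPDEs. arXiv:2310.01085.
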